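\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\newcommand{\sq}{\square}
\title{Spanning-Tree Maximizers in the Square Lattice:\\ A Shorter Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved that the connected $N$-vertex subsets of $\Z^2$ with the most spanning trees are edge-isoperimetric, and classified them for every $N$. We give simpler proofs of both results. Isoperimetry follows from Euler's formula, applied to eroded copies of the set inside the closed-walk expansion of a determinant. The classification then uses one reflection lemma, a formula that splits the cost of a corner deletion over its cells, and a short list of explicit constants.
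\end{abstract}

\section{Introduction}

Among the connected sets of $N$ points of $\Z^2$, which induce the largest number of spanning trees? Write $\tau(S)$ for the number of spanning trees of the graph induced by $S$, and $M_N$ for its maximum over connected $S$ with $|S|=N$. That the square wins when $N=n^2$ was a conjecture recorded by Procaccia and Tucker-Foltz \cite{PT}. Zhang \cite{Z} solved the problem for all $N$. We reprove his two theorems on the maximizers.

\subsection{Geometry of the maximizers}
Put $L=\lceil2\sqrt N\rceil$, $R_{r,s}=\{0,\dots,r-1\}\times\{0,\dots,s-1\}$ and $I_k=\{(0,y):0\le y<k\}$.

\begin{theorem}[Isoperimetry]\label{thm:iso}
Every $N$-vertex maximizer has $2N-L$ edges, the largest possible number.
\end{theorem}

Let $r_0$ be the least positive integer with $r_0(L-r_0)\ge N$, and set
\[
s_0=L-r_0,\qquad d_0=s_0-r_0,\qquad k_0=r_0s_0-N,\qquad C_N=R_{r_0,s_0}\setminus I_{k_0}.
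\]
Minimality of $r_0$ gives $k_0\le d_0$.

\begin{theorem}[Classification]\label{thm:class}
Up to lattice isometry, $C_N$ is the only maximizer, except for the seven values of $N$ below, where the list of maximizers is complete.
\begin{center}\small
\begin{tabular}{rlr}\toprule
$N$&Maximizers&$M_N$\\\midrule
3&$C_3$;\quad $R_{2,2}\setminus I_1$&1\\
7&$R_{3,3}\setminus(I_1\cup\{(2,2)\})$&16\\
8&$C_8$;\quad $R_{3,3}\setminus I_1$&56\\
10&$C_{10}$;\quad $R_{3,4}\setminus I_2$;\quad $R_{3,4}\setminus(I_1\cup\{(2,3)\})$&209\\
13&$C_{13}$;\quad $R_{4,4}\setminus(I_2\cup\{(3,3)\})$&2656\\
14&$R_{4,4}\setminus(I_1\cup\{(3,3)\})$&8960\\
17&$R_{4,5}\setminus(I_2\cup\{(3,4)\})$&112456\\\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The stability inequality and the enumeration formula in \cite{Z} are separate results, which we neither use nor reprove.

\subsection{The determinant comparison}
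Suppose that $S$ has no holes and consists of $r$ vertical runs, and also of $s$ horizontal runs. With $h$ the tree entropy of the lattice, we show that
\[
\log\tau(S)-h|S|\le\log\tau(R_{r,s})-hrs .
\]
The rectangle here need not be the hull of $S$. Its side sum is $2|S|-|E(S)|$, so the inequality bounds the tree count directly in terms of the edge count. Filling holes increases the left side by a fixed amount. These two facts and a comparison of rectangles prove Theorem~\ref{thm:iso}.

\subsection{Proof ingredients and related work}
Several ideas come from \cite{Z}: expanding the dual determinant in closed walks, counting windows, corner energies, the diagonal folds, and the hyperbolic formula for rectangles. No lemma of that paper is assumed. Our window inequality is a lattice form of Sz.-Nagy's bound for inner parallel sets \cite{SzN}. The walk expansion is standard \cite{LL}, and reading its boundary term as a mean span goes back to Kac \cite{Kac}. The reflection lemma is a case of polarization \cite{BS}. Corner diagrams appear in Kurz's description of minimum-perimeter polyominoes \cite{Kurz}. Tapp \cite{Tapp} bounded tree counts by area and boundary, and Zhang \cite{Z2} compared product grids of equal volume.

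The savings over \cite{Z} are as follows. For Theorem~\ref{thm:iso}, Lemmas~\ref{lem:window}, \ref{lem:rect} and~\ref{lem:holes} replace the transfer-current factorization, the window-charging argument, the local electrical estimate, Tapp's insertion bound and the equal-area comparison of rectangles. For Theorem~\ref{thm:class}, Lemma~\ref{lem:strip} replaces a Toeplitz--Hankel limit theorem. Monotonicity in the cell formula \eqref{eq:cell} replaces the fourth-order expansions and the boundary-flux and trace estimates. Some competitors are very close, and the classification still requires numerical values of small determinants, as in \cite{Z}.

Section~\ref{sec:iso} proves Theorem~\ref{thm:iso}, using only Section~\ref{sec:pre}. Sections~\ref{sec:corner}--\ref{sec:class} prove Theorem~\ref{thm:class}, with the arithmetic in two appendices.

\section{Preliminaries}\label{sec:pre}

\subsection{Domains, runs and holes}
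A \emph{domain} is a finite nonempty connected subset of $\Z^2$. A \emph{run} is a maximal horizontal or vertical interval in it. If $S$ has $r$ vertical and $s$ horizontal runs, then $rs\ge|S|$, because a vertex is determined by its two runs. Hence
\begin{equation}\label{eq:p}
p(S):=r+s=2|S|-|E(S)|\ge\bigl\lceil2\sqrt{|S|}\bigr\rceil .
\end{equation}
A \emph{hole} of a finite set is a finite component of its complement under eight-neighbor adjacency. An eight-neighbor path in the complement cannot cross a cycle of the set. So if there are no holes, every bounded face is a unit square, and Euler's formula reads
\begin{equation}\label{eq:euler}
\#\text{vertices}-\#\text{edges}+\#\text{unit squares}=\#\text{components}.
\end{equation}

\subsection{Dual determinants and loops}
For finite $U\subset\Z^2$ with adjacency matrix $A_U$, let $Z(U)=\det(4I-A_U)$. By the matrix-tree theorem, $Z(U)$ counts the spanning trees of the lattice with all of $\Z^2\setminus U$ merged into one vertex. Let $U(S)$ be the set of unit squares of $S$, labeled by their lower-left corners. For a domain without holes, planar duality and \eqref{eq:euler} give $\tau(S)=Z(U(S))$ and $|U(S)|=|S|+1-p(S)$.

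A \emph{loop} is a sequence of $\ell\ge1$ unit steps with sum zero. Give it weight $1/(\ell4^\ell)$, and write $\mu[f]$ for the weighted sum of $f$ over all loops. The total mass is finite, since return probabilities are $O(1/\ell)$. Let $P$ be the set visited by a loop, translated so that both coordinates have minimum $0$. Let $X$ and $Y$ be its numbers of columns and rows, and let $\nu(U)$ count the translates of $P$ contained in $U$. Put $h=\log4-\mu[1]$. Expanding $\log\det(I-A_U/4)$ in traces gives
\begin{equation}\label{eq:phi}
\Phi(U):=\log Z(U)-h|U|=\mu\bigl[\,|U|-\nu(U)\bigr].
\end{equation}
For a domain without holes, therefore,
\begin{equation}\label{eq:tau}
\log\tau(S)-h(|S|+1)=\Phi(U(S))-hp(S).
\end{equation}
Order $\Z^2$ by rows, and from left to right within a row. A point that comes after all of $U$ completes at most one new translate of $P$. Thus \emph{adding a new last point never decreases $\Phi$}.

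\subsection{Rectangular counts}
For the face box $B_{r,s}=U(R_{r,s})$, formula \eqref{eq:phi} becomes
\begin{equation}\label{eq:F}
F(r,s):=\Phi(B_{r,s})=\mu\bigl[(r-1)(s-1)-(r-X)_+(s-Y)_+\bigr].
\end{equation}
Define $\gamma\ge0$ on $[0,\pi]$ by $\cosh\gamma(\theta)=2-\cos\theta$. This function is smooth and concave, with $\gamma(0)=0$ and $\gamma(\pi)=2\alpha$, where $\alpha=\log(1+\sqrt2)=0.881373\ldots$. Separation of variables gives the standard formula
\begin{equation}\label{eq:prod}
\tau(R_{r,s})=\prod_{i=1}^{r-1}\frac{\sinh s\gamma_i}{\sinh\gamma_i},\qquad \gamma_i=\gamma(\pi i/r).
\end{equation}
Since $F(n,n)=o(n^2)$, we get $h=\frac1\pi\int_0^\pi\gamma=1.166243\ldots$. The trapezoidal error
$\epsilon_r=rh-\alpha-\sum_{i=1}^{r-1}\gamma_i$
is nonnegative by concavity, and tends to $0$. Dividing \eqref{eq:F} by $s\to\infty$ gives $\mu[\min(X,r)-1]=h-\alpha-\epsilon_r$. Hence
\begin{equation}\label{eq:span}
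\mu[X]=\log4-\alpha,\qquad \mu[(X-r)_+]=\epsilon_r,
\end{equation}
and the same holds for $Y$.

\section{Maximality forces isoperimetry}\label{sec:iso}

\subsection{Domains without holes}

\begin{lemma}\label{lem:window}
If a domain $S$ without holes has $r$ vertical and $s$ horizontal runs, then $\Phi(U(S))\le F(r,s)$.
\end{lemma}

\begin{proof}
Put $k=rs-|S|\ge0$. For $i,j\ge0$, let $S_{i,j}=\{z:z+R_{i+1,j+1}\subset S\}$ and $n(i,j)=|S_{i,j}|$. We claim that
\begin{equation}\label{eq:window}
n(i,j)\ge(r-i)(s-j)-k\qquad(0\le i\le r,\ 0\le j\le s).
\end{equation}
Counting within each run gives $n(i,0)\ge|S|-is$ and $n(0,j)\ge|S|-jr$, which is the claim on the axes. Let $i,j\ge1$. If $n(i-1,j-1)=0$, then by induction the right side of \eqref{eq:window} is negative. Otherwise $S_{a,b}$ is nonempty for all $a<i$ and $b<j$. Its complement is a union of translates of the complement of $S$, so it has no holes. Applied to $S_{a,b}$, Euler's formula \eqref{eq:euler} says that
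\[
n(a,b)-n(a+1,b)-n(a,b+1)+n(a+1,b+1)\ge1 .
\]
Summing over $a<i$ and $b<j$ gives
\[
n(i,j)\ge n(i,0)+n(0,j)-|S|+ij\ge|S|-is-jr+ij,
\]
which is \eqref{eq:window}.

A loop fits in $U(S)$ wherever its bounding box does, so $\nu(U(S))\ge n(X,Y)\ge(r-X)_+(s-Y)_+-k$. Also $|U(S)|=(r-1)(s-1)-k$. Thus the integrand of \eqref{eq:phi} is at most that of \eqref{eq:F}.
\end{proof}

\subsection{Rectangular comparison}
Write $F_p=F(\lfloor p/2\rfloor,\lceil p/2\rceil)$ for $p\ge2$.

\begin{lemma}\label{lem:rect}
We have $F(r,s)\le F_{r+s}$ and $F_{p+1}<F_p+0.36$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, the increment
\[
\delta(r,s)=F(r+1,s)-F(r,s)=\mu\bigl[s-1-\mathbf 1_{X\le r}(s-Y)_+\bigr]
\]
is nonincreasing in $r$ and nondecreasing in $s$. For $r\le s$ this gives $\delta(r,s)\ge\delta(s,r)$, that is, $F(r+1,s)\ge F(r,s+1)$. The first assertion follows.

With $r=\lfloor p/2\rfloor$, we also have $F_{p+1}-F_p\le\delta(r,r+1)$. For $r=1,2$ this increment is $\log4-h$ and $\log(192/15)-2h$, both below $0.23$. For $r\ge3$, put $\gamma_i=\gamma(\pi i/(r+1))$ and $q_i=e^{2\gamma_i}$. By \eqref{eq:prod},
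\[
\delta(r,r+1)=h-\alpha-\epsilon_{r+1}+\sum_{i=1}^r\log\Bigl(1+\frac1{q_i+\dots+q_i^r}\Bigr).
\]
The arithmetic--geometric mean inequality and concavity of $\gamma$ give $q_i+\dots+q_i^r\ge re^{(r+1)\gamma_i}\ge re^{2\alpha i}$. So $\delta(r,r+1)\le h-\alpha+\frac1{3(e^{2\alpha}-1)}<0.36$.
\end{proof}

\subsection{Filling holes}

\begin{lemma}\label{lem:holes}
Let the union $J$ of the holes of a domain $S$ be nonempty. Then $S^+=S\cup J$ is a domain without holes, and $\log\tau(S^+)>\log\tau(S)+h|J|+0.37$.
\end{lemma}

\begin{proof}
Every lattice neighbor of a point of $J$ lies in $S^+$. Hence $S^+$ is connected, and its complement is the infinite component of the complement of $S$. A spanning tree of $S$ together with a spanning tree of the contraction $S^+/S$ is a spanning tree of $S^+$, so $\tau(S^+)\ge\tau(S)Z(J)$. If $|J|\ge2$, then $\Phi(J)$ is at least the value of $\Phi$ on the first two points of $J$. That value is at least $\log15-2h>0.37$.

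If $J=\{x\}$, there are $4\tau(S)$ trees with $x$ as a leaf. Fix two neighbors $a,b$ of $x$. In a spanning tree of $S$, delete the first edge of the path from $a$ to $b$, and add $ax$ and $xb$. This map is at most three-to-one. The six pairs $\{a,b\}$ give $2\tau(S)$ further trees, and $\log6-h>0.37$.
\end{proof}

\subsection{Edge isoperimetry and corner diagrams}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $N\ge2$, and put $\psi(S)=\log\tau(S)-h(|S|+1)$ and $\psi_p=F_p-hp$. Lemma~\ref{lem:rect} gives $\psi_{p+1}<\psi_p-0.8$. With \eqref{eq:tau} and Lemma~\ref{lem:window}, it also gives $\psi(S)\le\psi_{p(S)}$ for every domain without holes.

Take $\lfloor(L-1)/2\rfloor$ rows of length $\lceil(L-1)/2\rceil$, and start one more row from the left, stopping at $N$ vertices. The new row is nonempty and may be full, since $\lfloor(L-1)^2/4\rfloor<N\le\lfloor L^2/4\rfloor$. This domain has $p=L$, and its faces arise from those of the rectangle by adding last points. So its value of $\psi$ is at least $F_{L-1}-hL>\psi_L-0.36$.

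Now let $|S|=N$. If $S$ has a hole, then $\psi(S)<\psi(S^+)-0.37\le\psi_L-0.37$, because $p(S^+)\ge L$. If $S$ has no hole and $p(S)>L$, then $\psi(S)<\psi_L-0.8$. In neither case is $S$ a maximizer. So every maximizer has $p(S)=L$, and \eqref{eq:p} finishes the proof.
\end{proof}

A \emph{diagram} is a finite lower set of $\Z_{\ge0}^2$. By reflection it can be placed at any corner of a rectangle. Call a domain \emph{admissible} if it arises from a \emph{hull} $R_{r,s}$, with $r\le s$ and $r+s=L$, by deleting corner diagrams of total size $k=rs-N$. Its \emph{gap} is $d=s-r$. The inequality $N>\lfloor(L-1)^2/4\rfloor$ is equivalent to
\begin{equation}\label{eq:size}
r\ge k+1+\lfloor(d-1)^2/4\rfloor .
\end{equation}
In particular $k<r$. So any corner diagrams of total size $k$ are disjoint and leave a domain without holes, whose face set is $B_{r,s}$ minus the same diagrams. By \eqref{eq:tau}, admissible domains are ranked by $\Phi$ of their face sets.

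\begin{proposition}\label{prop:adm}
Every maximizer is admissible, up to lattice isometry.
\end{proposition}

\begin{proof}
The numbers of nonempty rows and columns have product at least $N$, hence sum at least $L=p(S)$. So each of these lines is a single run, and the bounding rectangle has side sum $L$. From a vacancy in this rectangle, one horizontal and one vertical ray miss $S$. The set $S$ is connected and meets both lines through the vacancy, so it misses the whole quadrant between the rays. Thus the vacancies form corner diagrams.
\end{proof}

A \emph{strip} is a diagram with one row or one column. A \emph{strip domain} is an admissible domain with a single, possibly empty, strip removed. We call all other admissible domains \emph{nonstrip}.

\section{Corner defects}\label{sec:corner}

For a diagram $M\subset B_{r,s}$, define the \emph{energy} $\En_{r,s}(M)=F(r,s)-\Phi(B_{r,s}\setminus M)$. If $z+P$ lies in $B_{r,s}$ and meets $M$, then $z\in M$. So \eqref{eq:phi} gives the \emph{cell formula}
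\begin{equation}\label{eq:cell}
\En_{r,s}(M)=\sum_{z\in M}\mu\bigl\{z+P\text{ misses }M,\text{ or }z+P\not\subset B_{r,s}\bigr\}.
\end{equation}
As $r,s\to\infty$, this decreases to
\[
\En(M)=\sum_{z\in M}e(M_z),\qquad M_z=(M-z)\cap\Z_{\ge0}^2,\qquad e(M)=\mu\{P\cap M=\emptyset\}.
\]
Put $E_k=\En(I_k)$. The following properties are read off from these formulas.
\begin{enumerate}
\item[(E1)] The \emph{correction} $\En_{r,s}(M)-\En(M)$ is nonnegative, nondecreasing in $M$, and nonincreasing in $r$ and $s$.
\item[(E2)] The energy of an $a\times b$ rectangle is $\sum_{i\le a,\,j\le b}e(i\times j)$, and $e$ is nonincreasing. In particular $E_k$ is nondecreasing and concave.
\item[(E3)] The cells of $M$ that lie below a given maximal cell and below no other form a rectangle, which we call a \emph{block}. They contribute exactly the energy of that rectangle to $\En(M)$.
\end{enumerate}
A translate of $P$ may meet several corners. Hence an admissible domain with diagrams $M_i$ has $\Phi\le F(r,s)-\sum_i\En_{r,s}(M_i)$. Comparison with $C_N$ shows that every maximizer satisfies
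\begin{equation}\label{eq:test}
\sum_i\En_{r,s}(M_i)\le\Lambda:=F(r,s)-F(r_0,s_0)+\En_{r_0,s_0}(I_{k_0}).
\end{equation}

\begin{lemma}\label{lem:strip}
For every $k$, we have $E_k\le-\frac12\bigl(\alpha+\log(1-2/\pi)\bigr)<0.0655$.
\end{lemma}

\begin{proof}
In the leftmost column of its bounding box, $P$ has $m$ cells, with $a$ rows below the lowest one and $a'$ rows above the highest. Then $E_k=\mu[\min(k,a)]$ and $a+a'+m\le Y$. By symmetry, $2E_k\le\mu[Y]-\mu[m]$.

For finite $V\ni0$, put $G_V=(4I-A_V)^{-1}$, so that $G_V(0,0)=Z(V\setminus\{0\})/Z(V)$. By \eqref{eq:phi}, $\log(4G_V(0,0))$ is the weighted number of translates of $P$ that lie in $V$ and contain $0$. Let $V$ increase to the half-plane $x\ge0$. The number of translates tends to $m$, and the Fourier transform in $y$ shows that $G_V(0,0)$ tends to $\frac1\pi\int_0^\pi e^{-\gamma}=1-2/\pi$. So $\mu[m]=\log4+\log(1-2/\pi)$. Now use \eqref{eq:span}.
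\end{proof}

\section{Polarization}\label{sec:pol}

Let $\sigma$ be a reflection preserving $\Z^2$, and let $H$ be one of its open half-planes. A finite set $U$ \emph{leans} toward $H$ if its \emph{overhang} $U\setminus\sigma U$ lies in $H$.

\begin{lemma}\label{lem:flip}
If $U$ leans toward $H$ and $W$ is part of its overhang, then $Z((U\setminus W)\cup\sigma W)\ge Z(U)$. The inequality is strict if a path in $U\cap H$ joins $W$ to the rest of the overhang.
\end{lemma}

\begin{proof}
Let $K=U\cap\sigma U$, and let $V$ be the rest of the overhang. Eliminating $K$ gives $Z(U)=4^{|V|+|W|}Z(K)\det(I-T)$, where
\[
4T(x,y)=\mathbf 1_{x\sim y}+\sum_{x',y'\in K,\ x'\sim x,\ y'\sim y}G_K(x',y')\qquad(x,y\in V\cup W).
\]
After identifying $\sigma W$ with $W$, the flipped set gives a matrix $T'$ with the same diagonal blocks. Both matrices are symmetric and nonnegative, with spectral radius less than one.

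An edge between the two open half-planes joins a point to its own image. So no edge joins $V$ to $\sigma W$, and the points $x',y'$ above lie in $H$ or on the mirror. The difference $G_K(x',y')-G_K(x',\sigma y')$ vanishes if either point is on the mirror. On $K\cap H$ it is the inverse of $4I-A_{K\cap H}$ plus a nonnegative diagonal matrix. Hence it is nonnegative, and positive for points connected in $K\cap H$. Therefore $T'\le T$ entrywise, with $T'\ne T$ if the path exists. Conclude with $-\log\det(I-T)=\sum_m\operatorname{tr}(T^m)/m$.
\end{proof}

We apply this to the face set $U$ of an admissible domain. The face box has $u=r-1$ columns and $v=s-1$ rows, and $k\le u$.

\subsection{Separating two corners}

\begin{lemma}\label{lem:sep}
If a maximizer has exactly two nonempty diagrams, they are at opposite corners.
\end{lemma}

\begin{proof}
Otherwise, rotate so that both are at the bottom. They occupy different columns, and each has fewer than $k$ cells, so the top row is intact. The face set leans toward the upper half of the box. Flip the overhang in the columns of one diagram, which moves that diagram to the top. The top row makes the gain strict.
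\end{proof}

\subsection{Turning a diagram}
Write the box as $[1,u]\times[1,v]$, and take $H=\{y>x\}$. Let $M$ be the bottom-left diagram. Suppose that $M\cap H\subset\sigma M$ and that no other diagram meets $[1,u]^2\cap H$. Then $U$ leans toward $H$, and flipping $\sigma M\setminus M$ transposes $M$. So this \emph{turn} does not decrease $\tau$. The condition on $M$ holds if $M$ is wider than it is high and either is a rectangle or has two rows.

For a single horizontal strip with $k\ge2$ and $d\ge1$, the turn is a strict gain, by the path from $(1,2)$ up to $(1,u+1)$.

\subsection{Folding to a longer hull}

\begin{lemma}\label{lem:fold}
Let the top-left diagram have column heights $m_1\ge m_2\ge\cdots$. Suppose that either
\begin{enumerate}
\item[(a)] it is the only diagram and $m_1>d$, or
\item[(b)] it is a vertical strip with $m_1\ge d+2$, and the only other diagram is a vertical strip at the bottom right.
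\end{enumerate}
Let $t$ be the largest index with $m_t\ge d+t$. Then an admissible domain with hull $R_{r-t,s+t}$ has at least as many spanning trees. It has strictly more if $m_t\le v-2$ and $m_{u-1}<d+t$.
\end{lemma}

\begin{proof}
Put $c=u-t$, write the box as $[1-t,c]\times[1,v]$, and take $H=\{y>x\}$. Since $m_{t+1}\le d+t$, the square $[1,c]^2$ lies in $U$, except for part of its last column in case (b). So $U$ leans toward $H$.

Flip $W=U\cap\{x\le0\}$. Its columns have height at most $v-m_t\le c$, and less than $c$ in case (b). They become rows below the square, and the $i$th row from the bottom misses its last $m_i-d-t$ cells. The result is the box $[1,c]\times[1-t,v]$ minus corner diagrams. Under the last two hypotheses $c\ge2$, and the path with corners $(0,2)$, $(1,2)$, $(1,c)$, $(c-1,c)$, $(c-1,c+1)$ gives strictness.
\end{proof}

\begin{proposition}\label{prop:strips}
No strip domain has more spanning trees than $C_N$. A strip domain that ties $C_N$ and is not isometric to it is $R_{r,s}\setminus I_k$ with $(r,s,k)$ one of
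\[
(2,2,1),\ (3,3,2),\ (3,3,1),\ (3,4,2),\ (4,4,2),\ (4,5,3),
\]
for which $N=3,7,8,10,14,17$ respectively.
\end{proposition}

\begin{proof}
By turning, we may assume that the strip is vertical. If $k\le d$, then $(r-1)(s+1)<N$, so the domain is $C_N$. If $k>d$, fold with $t=1$ and turn the resulting horizontal strip, which has length $k-d-1$. Repeating this leads to $C_N$. The fold is strict if $v-k\ge2$, and the turn is strict if $k-d-1\ge2$. Together with $d<k<r$, the failure of both conditions leaves the six triples.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $N\ge18$. If some maximizer is nonstrip, then there is a nonstrip maximizer with the following properties.
\begin{enumerate}
\item[(i)] If it has only one diagram, the height of that diagram is at most $d$. If this diagram is a rectangle or has two rows, its width is at most its height.
\item[(ii)] If its diagrams are two strips, both are vertical and have length at most $d+1$.
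\end{enumerate}
\end{proposition}

\begin{proof}
Choose a nonstrip maximizer of largest gap. A turn gives the width condition in (i). Two strips are at opposite corners by Lemma~\ref{lem:sep}. For $d\ge1$, the top-right strip misses $[1,u]^2\cap H$, so the other can be turned; after a half-turn of the figure, so can the first. For $d=0$, first transpose the figure, if necessary, to make the top-right strip vertical.

If a height bound fails, Lemma~\ref{lem:fold} applies, and it cannot be strict. So $m_t\ge v-1$ or $m_{u-1}\ge d+t$. Here $u\ge3$, by \eqref{eq:size} and $N\ge18$. Since $k\le u$ and the domain is nonstrip, either inequality forces $d=0$, $t=1$ and $k=u$, and then $u\ge4$. In case (a) the fold leaves two nonempty corners. In case (b) it leaves a diagram with rows of lengths $u-2$ and $1$. Either result is a nonstrip maximizer of larger gap, a contradiction.
\end{proof}

\section{Complete classification}\label{sec:class}

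\begin{proposition}\label{prop:exclude}
For $N\ge18$, every nonstrip domain with properties (i) and (ii) violates \eqref{eq:test}.
\end{proposition}

Appendix~\ref{app:B} proves this proposition.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For $N\ge18$, Propositions~\ref{prop:adm}, \ref{prop:reduce} and~\ref{prop:exclude} show that every maximizer is a strip domain. It is $C_N$ by Proposition~\ref{prop:strips}.

For $N\le17$, a nonstrip domain has $k\ge2$, and \eqref{eq:size} leaves the six triples below. By Lemma~\ref{lem:sep}, two diagrams are at opposite corners. Write $\Gamma$ for the nonstrip diagram with three cells. Each count is a determinant $Z(U)$ of order at most nine.
\begin{center}\small
\begin{tabular}{rclr}\toprule
$N$&$(r,s,k)$&Nonstrip counts&$\tau(C_N)$\\\midrule
7&$(3,3,2)$&two cells: 16&15\\
10&$(3,4,2)$&two cells: 209&209\\
13&$(3,5,2)$&two cells: 2640&2656\\
13&$(4,4,3)$&domino and cell: 2656;\ \ $\Gamma$: 2640;\ \ three cells: 2624&2656\\
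14&$(4,4,2)$&two cells: 8960&8948\\
17&$(4,5,3)$&vertical domino and cell: 112456;\ \ horizontal: 111184;&112272\\
&&$\Gamma$: 111184;\ \ three cells: 110220&\\\bottomrule
\end{tabular}
\end{center}
Among the strip domains listed in Proposition~\ref{prop:strips}, those with $N=7,14,17$ are beaten in this table. Those with $N=3,8,10$ have $1,56,209$ trees and tie $C_N$. This gives the stated list.
\end{proof}

\section{Concluding remarks}

Lemma~\ref{lem:window} holds loop by loop, so its proof compares every closed-walk count and not only the determinant. The argument is planar in two places, duality and Euler's formula, and does not address higher dimensions.

\appendix
\section{Rectangular remainders}\label{app:A}

\begin{lemma}\label{lem:eps}
For $r\ge1$, we have $-0.003\le r^3\bigl(\epsilon_r-\frac\pi{12r}\bigr)\le0.044$.
\end{lemma}

\begin{proof}
Since $\gamma'(0)=1$ and $\gamma'(\pi)=0$, the Euler--Maclaurin formula writes the middle term as $\frac{\pi^3}{24}\int_0^\pi\kappa\,\gamma''''$. Here $\kappa=x^2(1-x)^2\in[0,\frac1{16}]$, with $x$ the fractional part of $r\theta/\pi$. The function
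\[
\gamma'''(\theta)=-\frac{\cos(\theta/2)\cos\theta}{2\,(1+\sin^2(\theta/2))^{5/2}}
\]
rises from $-\frac12$ to a maximum below $\frac1{30}$, attained at $\sin^2(\theta/2)=2-\sqrt{3/2}$, and then falls to $0$. So the integral lies between $-\frac1{480}$ and $\frac1{30}$.
\end{proof}

\begin{lemma}\label{lem:aspect}
Let $a<r\le s<b$ and $a+b=r+s$, and put $w=(b-a)/a$. Then
\begin{align}
F(r,s)-F(a,b)&\le\frac{\pi w}{12}-\frac12\log\Bigl(1+\frac w2\Bigr)+\frac{1+w}{20a^2},\label{eq:any}\\
F(a+1,b-1)-F(a,b)&\le\frac{\pi(2+w)}{12(a+1)}-\frac12\log\Bigl(1+\frac1a\Bigr)+\frac{1+w}{20a^2}.\label{eq:one}
\end{align}
Both bounds increase with $w$, and decrease with $a$ while $aw\ge2$.
\end{lemma}

\begin{proof}
With $\theta_i=\pi i/r$, we have $\prod_i4\sinh^2\gamma_i=\prod_i(2-2\cos\theta_i)(6-2\cos\theta_i)=r\sinh(2r\alpha)/\sinh2\alpha$. So \eqref{eq:prod} gives, up to an additive function of $r+s$,
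\[
F(r,s)=-s\epsilon_r-\tfrac12\log r+\sum_{i=1}^{r-1}\log\bigl(1-e^{-2s\gamma(\pi i/r)}\bigr)-\tfrac12\log(1-e^{-4r\alpha}).
\]
The last two terms increase when $(r,s)$ is replaced by $(a,b)$. By Lemma~\ref{lem:eps},
\[
F(r,s)-F(a,b)\le\frac{\pi(a+b)}{12}\Bigl(\frac1a-\frac1r\Bigr)-\frac12\log\frac ra+\frac b{20a^3}.
\]
The case $r=a+1$ is \eqref{eq:one}. The right side increases for $r\le(a+b)/2$, and its value at that endpoint is \eqref{eq:any}. Differentiation gives the monotonicity.
\end{proof}

The next table gives upper bounds for $F(r,r+d)-F(r-1,r+d+1)$. The entries with $r\le6$ are evaluations of \eqref{eq:prod}, and the last column is \eqref{eq:one}. Each row decreases, so each entry also holds for all larger $r$.
\begin{equation}\label{eq:moves}
\begin{array}{c|cccc}
&r=4&r=5&r=6&r\ge7\\\hline
d=0&&.0184&.0123&.0121\\
d=1&.0554&.0332&.0223&.0186\\
d=2&.0782&.0469&.0316&.0250
\end{array}
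\end{equation}

\section{Corner-energy values and finite comparisons}\label{app:B}

\subsection{The constants}
Jacobi's identity gives $\En_{r,s}(M)=-\log\det G[M,M]-h|M|$, where $G=G_{B_{r,s}}$. Number the faces from $1$, and put $\theta_i=\pi i/s$ and $\gamma_i=\gamma(\theta_i)$. For $x\le x'$,
\[
G((x,y),(x',y'))=\frac2s\sum_{i=1}^{s-1}\sin(y\theta_i)\sin(y'\theta_i)\,
\frac{\sinh(x\gamma_i)\sinh((r-x')\gamma_i)}{\sinh\gamma_i\,\sinh(r\gamma_i)} .
\]
As $r,s\to\infty$, this tends to $\frac2\pi\int_0^\pi\sin(y\theta)\sin(y'\theta)\,e^{-x'\gamma}\sinh(x\gamma)/\sinh\gamma\,d\theta$. These formulas define all the constants below. Write $\sq$ for the $2\times2$ diagram. To within $10^{-5}$, the limiting energies are
\begin{equation}\label{eq:quad}
\begin{array}{cccccc}
E_1&E_2&E_3&E_4&E_5&E_6\\
.02994&.04083&.04637&.04973&.05200&.05364\\[3pt]
\Gamma&\sq&2\times3&2\times4&2\times5&3\times3\\
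.06714&.05675&.06522&.07054&.07422&.07557
\end{array}
\end{equation}
To within $10^{-4}$, the finite energies $\En_{r,s}(M)$ that we need are
\begin{equation}\label{eq:fin}
\begin{array}{c|ccccccc}
(r,s)&I_1&I_2&I_3&I_4&I_5&I_6&\sq\\\hline
(4,6)&.0373&.0625\\
(5,7)&.0329&.0504\\
(5,8)&&&.0645&&&&.0921\\
(6,10)&.0313&&.0557&&&&.0734\\
(7,11)&&.0433&&.0589&&&.0657\\
(8,12)&&&.0497&.0555&&&.0620\\
(10,15)&&&&&.0560\\
(13,19)&&&&&&.0559
\end{array}
\end{equation}
By (E1), each entry is an upper bound for larger hulls and a lower bound for smaller ones. The values \eqref{eq:quad}, and the boundary Green matrices for the first six hulls of \eqref{eq:fin}, are also tabulated in \cite[Appendix B]{Z}. The small counts in Section~\ref{sec:class} appear there too.

\subsection{Bounds in terms of defect size}
For a nonstrip domain, put $\Sigma=\sum_i\En(M_i)$. This is at most the left side of \eqref{eq:test}.

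\begin{lemma}\label{lem:lower}
\begin{enumerate}
\item[(a)] Unless the diagrams consist of a single rectangle, $\Sigma$ exceeds $.0598$ for $k=2$, $.0671$ for $k=3$, $.0707$ for $k\ge4$, and $.0816$ for $k\ge7$.
\item[(b)] Suppose that there are at least two nonempty diagrams, and that they are not exactly two strips. Then $\Sigma>.0970$, with three exceptions: three cells $(\Sigma>.0897)$, $\sq$ and a cell $(\Sigma>.0866)$, and $2\times3$ and a cell $(\Sigma>.0951)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use (E2) and (E3). There are at least two blocks in all, and three blocks give $\Sigma\ge3E_1>.0897$. Suppose that there are two. If both are single cells, we have two separate cells or $\Gamma$. Otherwise $\Sigma\ge E_1+E_2>.0707$.

Let $k\ge7$. If both blocks have at least two cells, then $\Sigma\ge2E_2>.0816$. If one is not a strip, then $\Sigma\ge E_1+\En(\sq)>.0866$. There remain a cell and a strip of length $q$. Either $k\le q+2$, and $\Sigma\ge E_1+E_5>.0816$. Or they belong to one diagram with two rows or two columns and $k=2q+1$. Then some cell has $M_z=\Gamma$, so $\Sigma\ge E_1+E_3+e(\Gamma)>.0816$, where $e(\Gamma)=\En(\Gamma)-2E_1$.

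(b) Three or more corners with $k\ge4$ give $\Sigma\ge\min(4E_1,2E_1+E_2)>.1$. With two corners, one diagram is not a strip. By (a), (E2) and \eqref{eq:quad}, its energy exceeds $.0671$ unless it is $\sq$ or $2\times3$. Add $E_1$ if the other diagram is a cell, and $E_2$ otherwise.
\end{proof}

In particular, $\Sigma>.0567$ always, and $\Sigma>.0652$ if $k\ge5$.

We now prove Proposition~\ref{prop:exclude}. Put $t=r-r_0$, so that $d_0=d+2t$ and $k=k_0+t(d+t)$.

\subsection{The case $d_0\ge5$}
We first bound the energy of the strip of $C_N$ when $k_0\ge7$. By \eqref{eq:size}, $r_0\ge17$ and $r_0>(k_0+1)^2/4$. In \eqref{eq:cell}, the top six cells contribute $\En_{r_0,s_0-k_0+6}(I_6)\le\En_{13,19}(I_6)$. By \eqref{eq:span} and Lemma~\ref{lem:eps}, each other cell exceeds its limiting contribution by at most
\[
\mu\{X\ge r_0\}+\mu\{Y>r_0\}=\epsilon_{r_0-1}-\epsilon_{r_0+1}<0.53/r_0^2 .
\]
These excesses sum to less than $8.48(k_0-6)/(k_0+1)^4<.0026$. Therefore
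\[
\En_{r_0,s_0}(I_{k_0})<.0586+E_{k_0}-E_6 .
\]
This is below $.0636$ for $k_0\le9$, by concavity, and below $.0705$ always, by Lemma~\ref{lem:strip}. For $k_0\le6$ we use \eqref{eq:fin} directly.

The ratio $d_0/(k_0+1+\lfloor(d_0-1)^2/4\rfloor)$ is nonincreasing in $d_0\ge\max(5,k_0)$. So \eqref{eq:size} gives $r_0\ge a$ and $d_0/r_0\le w$, with $(a,w)$ as listed below. Adding \eqref{eq:one} or \eqref{eq:any} to the strip bound gives the following upper bounds for $\Lambda$.
\[
\begin{array}{c|ccccccc}
k_0&0&1&2&3&4\text{--}6&7\text{--}9&\ge10\\
(a,w)&(5,1)&(6,\frac56)&(7,\frac57)&(8,\frac58)&(9,\frac59)&(17,\frac7{17})&(31,\frac{10}{31})\\[2pt]\hline
t=0&0&.0314&.0434&.0498&.0561&.0636&.0705\\
t=1&.0438&.0629&.0673&.0686&.0713&.0704&.0737\\
\text{any }t&.0631&.0780&.0795&.0788&.0800&.0781&.0803
\end{array}
\]

\emph{Let $k\ge7$.} Since $\Lambda\le.0803$, Lemma~\ref{lem:lower}(a) leaves only a single rectangle. By (i), its width is at most its height, which is at most $d$. If it contains $3\times4$, then (E2) gives
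\[
\Sigma\ge\En(3\times3)+\En(2\times4)-\En(2\times3)>.0808 .
\]
Otherwise it is $3\times3$ or $2\times b$, so $k<2(d+2)$ and $t\le1$. For $3\times3$ and for $b\ge5$, we have $\Sigma>.0742>\Lambda$. For $2\times4$, either $t=0$ and $k_0=8$, or $t=1$ and $k_0\le3$. Then $\Sigma>.0705>\Lambda$.

\emph{Let $k\le6$.} If $t=0$, then $\Lambda\le.0561<\Sigma$. If $t=1$, then $k\ge k_0+4$, and if $t\ge2$, then $k\ge k_0+6$. So $k=4$ gives $\Lambda\le.0438<\Sigma$. For $k=5,6$ we get $\Lambda\le.0631<\Sigma$, unless $(t,k_0,d)=(1,2,3)$.

In that case $\Lambda\le.0673$, which leaves only the diagram $2\times3$, with $r\ge8$. If $r\ge9$, then \eqref{eq:one} at $(8,\frac58)$ improves the bound to $.0622<\Sigma$. If $r=8$, then by (E1) the correction is at least $\En_{8,12}(\sq)-\En(\sq)>.0051$. The energy then exceeds $.0703$.

\subsection{The case $d_0\le4$}
The pair $(d,k)$ determines $d_0$, $t$ and $k_0$, and $k\ge2$ leaves the pairs in the table below. Set aside the nine triples $(r,s,k)$ of the second table. For each pair, take the least remaining $r$ allowed by \eqref{eq:size} and $N\ge18$. Add the $t$ entries of \eqref{eq:moves} that lead from $(r,s)$ to $(r_0,s_0)$, and the entry of \eqref{eq:fin} for $I_{k_0}$. The sum bounds $\Lambda$ for this and every larger $r$. For example, $(d,k)=(0,6)$ has $r\ge7$, $t=2$ and $k_0=2$, so $\Lambda\le.0121+.0316+.0505$.

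For $\Sigma$ we use Lemma~\ref{lem:lower}. When $d\le2$, property (i) allows a single diagram only if $d=2$ and it is $\Gamma$ or $\sq$. Property (ii) allows two strips only if each has length at most $d+1$. Every other configuration falls under Lemma~\ref{lem:lower}(b).

In units of $10^{-4}$, each entry shows the upper bound for $\Lambda$ and then the lower bound for $\Sigma$.
\[\small
\begin{array}{c|ccccccc}
d\backslash k&2&3&4&5&6&7&8\\\hline
0&558{<}598&810{<}897&966{<}970&767{<}866&942{<}970&929{<}951&961{<}970\\
1&554{<}598&706{<}707&728{<}816&832{<}866\\
2&505{<}598&469{<}671&564{<}567&821{<}866&808{<}866&840{<}866\\
3&505{<}598&646{<}671\\
4&505{<}598&646{<}671&556{<}567
\end{array}
\]

For the nine triples, $\Lambda$ is bounded in the same way. The last column lists every configuration not already excluded by $\Sigma>\Lambda$, with a lower bound for its finite energy from \eqref{eq:fin} and (E1).
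\begin{center}\small
\begin{tabular}{lcl}\toprule
$(r,s,k)$&$\Lambda\le$&Remaining configurations\\\midrule
$(4,6,2)$, $(4,7,2)$&.0626&two cells: $.0656$\\
$(4,6,3)$&.0782&$\Gamma$, or $I_2$ and a cell: $.0671+(\En_{4,6}(I_2)-E_2)>.0886$\\
$(5,6,4)$&.0958&$I_2$ and $I_2$: $.1006$\\
$(5,7,4)$&.0843&$\sq$: $.0920$;\ \ $I_3$ and a cell: $.0943$;\ \ $I_2$ and $I_2$: $.1006$\\
$(6,8,4)$&.0646&$\sq$: $.0733$\\
$(7,11,4)$&.0590&$\sq$: $.0656$\\
$(6,6,5)$, $(6,7,5)$&.0966&$\sq$ and a cell: $.1045$\\\bottomrule
\end{tabular}
\end{center}
In every case \eqref{eq:test} fails. This proves Proposition~\ref{prop:exclude}.\qed

\end{document}
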